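\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The Poisson Hypothesis for FIFO Networks\\with Arbitrary Routes:\\Validity and Breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Poisson Hypothesis for FIFO networks in which packets of fixed size follow prescribed routes of bounded length, and any two nodes share only a small part of their traffic. For synchronous networks we prove it at every subcritical load, at all but a small fraction of the nodes, with no assumption on the graph. For asynchronous networks with node-dependent service times we show that it is false, even in the stationary regime of an acyclic network. The first result comes from an entropy inequality for one server. The second comes from a network which amplifies the fluctuations of its Poisson input.

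MSC-class: 60K25 (Primary), 82C20, 90B15 (Secondary)
\end{abstract}

\section{Introduction}

The Poisson Hypothesis (PH), which goes back to Kleinrock \cite{K}, is the usual way of estimating the queues in a large network. In the formulation of Rybko and Shlosman \cite{RS1}, customers enter in Poisson streams, every node has its own service time distribution, and every node collects its traffic in small portions from many others. The prediction is that in the stationary regime

\begin{enumerate}
\item the flow into a node is nearly Poissonian, with constant rate;
\item different nodes are nearly independent, so that each can be computed as an isolated queue.
\end{enumerate}

The network treated in \cite{RS1} is a complete graph, on which a customer picks every next node at random. The packets of an information network, however, carry addresses. The composition of each queue then matters and monotonicity is lost. A server may smooth its total flow and still make the flow of a given route more irregular. For exponential service times the predicted queue lengths are nevertheless exact, by Kelly's theorem \cite{Ke}. For packets of fixed size there is no such formula.

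We determine what happens in this case. The answer depends on how the nodes keep time.

\begin{itemize}
\item If all nodes transmit in common time slots, then \textbf{PH holds at every load below one}, for arbitrary routes of bounded length (Theorem \ref{TA}).
\item If the nodes have different speeds and start to transmit as soon as they can, then \textbf{PH fails for the stationary distribution}, at a majority of the nodes of an acyclic network (Theorem \ref{TB}). Thus PH is false in the generality in which it is stated in the introduction of \cite{RS1}.
\end{itemize}

The tool of \cite{RS1} is self-averaging: the output rate $b$ of a server is an average of its input rate $\lambda$. This bounds $\sup b$, which is of little help once the output is sorted by routes. We use instead an inequality of the type
\begin{equation}
\sum_t b(t)\log b(t)\le\sum_t\lambda(t)\log\lambda(t).\label{law}
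\end{equation}
It holds for a slotted server, and it says that $\log(\lambda/b)$ is on average non-negative at each node. Jensen's inequality makes the same quantity on average non-positive along each route. So equality holds in (\ref{law}), and this forces the rates to be constant.

Without slots a new effect appears. A busy node releases its customers on a lattice, whose phase is set by the first customer of the busy period. A short burst can therefore lock the phases of many nodes, very precisely and for a long time. In such a flow a tiny delay of one class acts as a priority rule. By using this rule many times one obtains a burst larger than the original one. A tree of such amplifiers turns a rare fluctuation into a typical one.

\medskip

We now describe the earlier work. PH was proved for star-shaped networks in \cite{DS}, and for networks with low transit traffic in \cite{Kb}. For one class of customers it is known in mean-field models: see \cite{St} for constant service times, and \cite{RS1,PRSV,RS3} for general ones. For mean-field networks with several classes it was proved in \cite{RSV2,RSV3}, for exponential service times and sufficiently low load. The counterexamples of \cite{RS2,RSV1} use heavy tails or priorities, and they concern trajectories of the limiting non-linear Markov process, not stationary distributions. It was found in \cite{HW} that constant service times can give a larger mean delay than exponential ones.

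Several of our tools are borrowed. The use of entropy for FIFO networks is due to Bramson \cite{Br}, who applied it to the fluid model of a fixed network. The coupling in Lemma \ref{one} is the standard coloured one, as in \cite{MP}, and the passage from monotonicity to contraction follows \cite{CT}. The choice of a scale in Section \ref{tight} is quantitative differentiation in the manner of \cite{Do}. The fact that a FIFO server passes bursts from one flow to another is familiar from network calculus \cite{Cr}.

\medskip

The paper is organized as follows. Sections \ref{notation} and \ref{main} contain the definitions and the results. Theorem \ref{TA} is proved in Sections \ref{tight}--\ref{proofA}. Theorem \ref{TB} is proved in Sections \ref{pools}--\ref{proofB}, which can be read independently. Section \ref{con} lists what remains open.

\section{Notation\label{notation}}

\textbf{Networks.} There is a finite set $V$ of nodes and a finite set of routes $r=(r_1,\dots,r_k)$, each a sequence of distinct nodes. Customers enter the routes in independent Poisson streams of rates $a_r$. The node $v$ serves them in the order of arrival, each for a constant time $s_v$. Simultaneous arrivals are ordered by independent uniform labels. We put
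\[
a_v=\sum_{r\ni v}a_r,\qquad a_{uv}=\sum_{r\ni u,v}a_r,\qquad\rho_v=a_vs_v .
\]
The network is \emph{of class} $(L,\rho,\varepsilon)$ if every route has at most $L$ nodes and
\[
\rho_v\le\rho,\qquad a_{uv}\le\varepsilon a_v\quad\text{for all }u\ne v .
\]
The last condition is the assumption of PH. We impose it on all pairs, not only on neighbours, to exclude a stream which is split and then collected again.

\textbf{Two kinds of time.} In a \emph{synchronous} network time is integer, $s_v=1$, and a Poisson$(a_r)$ number of customers enters the route $r$ at each moment. Let $A_v(t)$ be the number of arrivals to $v$ at time $t$, and $Q_v(t)$ the queue length just after them. Then
\[
Q_v(t)=(Q_v(t-1)-1)^++A_v(t).
\]
In an \emph{asynchronous} network time is real, and $Q_v$ again includes the customer in service.

\textbf{Stationary regime.} A synchronous network is a countable Markov chain which can reach the empty state from every state. So it has at most one stationary distribution. Existence for $\rho<1$ follows from \cite{Br} by the fluid criterion \cite{Da}; our proofs use only that a stationary distribution is given. An acyclic network with $\rho<1$ has a unique stationary regime, constructed node by node \cite{Lo}.

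\textbf{The prediction.} We write $\hat A_v,\hat Q_v$ for the arrivals and the queue of an isolated stationary node with service time $s_v$ and Poisson input of rate $a_v$. These are taken independent for different $v$.

\section{Main results\label{main}}

\begin{theorem}
\label{TA}For all $L,k\in\mathbb N$, $\rho<1$ and $\delta>0$ there is $\varepsilon>0$ with the following property. Every stationary synchronous network of class $(L,\rho,\varepsilon)$ has a set $V'$ of at least $(1-\delta)|V|$ nodes such that, for any distinct $v_1,\dots,v_k\in V'$, the laws of
\[
\big(A_{v_i}(t),Q_{v_i}(t)\big)_{1\le i,t\le k}\quad\text{and}\quad\big(\hat A_{v_i}(t),\hat Q_{v_i}(t)\big)_{1\le i,t\le k}
\]
differ by at most $\delta$ in total variation.
\end{theorem}

In particular, consider a mean-field network in the sense of \cite{RSV3}: each node of a fixed network is replaced by $n$ copies, among which the customers choose at random. By symmetry there are no exceptional nodes when $n$ is large. So in the synchronous case PH holds there at every node and every subcritical load.

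\begin{theorem}
\label{TB}There exist $L$, $\rho<1$ and $\delta>0$ with the following property. For every $\varepsilon>0$ there is an acyclic asynchronous network of class $(L,\rho,\varepsilon)$ such that, in the stationary regime,
\[
\PP\{Q_v\ge2\}\ge\PP\{\hat Q_v\ge2\}+\delta
\]
for more than half of the nodes $v$. The service times along each route differ by a factor of at most $L$.
\end{theorem}

If the service times in these same networks are made exponential with the same means, the queue lengths become exactly those predicted by PH \cite{Ke}.

\section{Most queues are short\label{tight}}

Until the end of Section \ref{proofA} all networks are synchronous and stationary. We begin with an estimate which does not involve $\varepsilon$.

\begin{proposition}
\label{short}For all $L$, $\rho<1$ and $\delta>0$ there is $M$ such that every network with routes of at most $L$ nodes and loads at most $\rho$ satisfies
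\[
\sum_v\PP\{Q_v(0)>M\}\le\delta|V|.
\]
\end{proposition}

\begin{proof}
We choose a large $K\ge L+2$, then a small $\beta$, then a large $\tau_0$, with $1/\beta$ and $\beta\tau_0/4$ integers. They depend only on $L,\rho,\delta$. Here $o(1)$ means a quantity which is small with $\beta$ when $K$ is fixed. Start the network empty at time $0$. Let $N$ be a large time at which it is empty again, and put $Z=|V|N$. By the ergodic theorem it is enough to count the long queues up to time $N$.

The function $\Phi_v(t)=t+Q_v(t)$ is non-decreasing; we put $\Phi_v(t)=t$ outside $[0,N]$. Draw the lattice path which goes from $(t-1,\Phi_v(t-1))$ one step to the right and then up to $(t,\Phi_v(t))$, for $t=1,\dots,N$. An up-step ending at $(t,t')$ with $t'>t$ corresponds to a \emph{visit}: a customer who arrives at $t$ and leaves at $t'$. Let $W(u)$ be the value of $t'-t$ after $u$ steps, with $W=0$ outside $[0,2N]$. Then $W\ge-1$. Let $z(u)=W(u)-W(u-1)$.

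$i)$ \textit{A scale at which the paths are straight.} For $\tau=2^j\tau_0$ put $w(u)=(W(u+\tau)-W(u))/\tau$. Call $u\in[\tau/\beta,2N-\tau/\beta]$ \emph{regular} if
\begin{equation}
|W(u+h)-W(u)-hw(u)|\le\beta\tau\ \text{ for }|h|\le\tau/\beta,\qquad W(u)\notin[\beta\tau,3\tau/\beta].\label{reg}
\end{equation}
If the first condition fails, then for one of the values $h=i\beta\tau/4$, $|i|\le4/\beta^2$, the function
\[
D(u)=\tau^{-1}\big(W(u+h)-W(u)-hw(u)\big)
\]
exceeds $\beta/2$ in modulus. This function is obtained from $z$ by a Fourier multiplier bounded by $C(\beta)\min(\tau|\xi|,1/(\tau|\xi|))$. By Plancherel's identity, the sum of $D(u)^2$ over $u$, $i$ and all scales $j$ is at most $C(\beta)N$. The second condition fails at a given $u$ for at most $C(\beta)$ scales. Hence there is a scale $j\le j_1(\beta)$ with at most $\beta Z$ irregular pairs $(v,u)$. We fix it and put $M=2\tau/\beta$.

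Let $S$ be the set of steps lying in the region $W\ge M$. It has as many up-steps as right-steps. So the number of visits longer than $M$ equals the number of pairs $(v,t)$ with $Q_v(t)>M$. Call this number $B$.

$ii)$ \textit{An inequality at the nodes.} Let $y(u)$ be the inverse slope $(1-w)/(1+w)$, truncated to $[1/K,K]$. We claim that
\begin{equation}
\sum_{\text{visits}}(y-1)\le(2/K+o(1))Z.\label{nodes}
\end{equation}
A regular visit outside $S$ has $W<\beta\tau$. Since $W(u\pm\tau)\ge-1$, it has $|w|\le3\beta$ and $y=1+o(1)$.

For the visits in $S$ consider $G=(y-1)\mathbf 1_S$. If $u$ is regular, then $G$ and $\mathbf 1_S$ vary by $o(1)$ on $[u-\tau,u]$. As $w$ is the average of $z$ over $\tau$ steps, we may interchange $z$ and $w$ in sums against these two functions, with total error $o(1)Z$. Up to such errors,
\[
\sum\frac{1+z}{2}\,G=\sum\frac{1+w}{2}\,G\le\sum_S\Big(\frac1K-w\Big)=\sum_S\Big(\frac1K-z\Big)\le\frac{2Z}{K}.
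\]
This proves (\ref{nodes}).

$iii)$ \textit{Rounding.} Let $[t]$ be $t$ rounded down to a multiple of $\beta\tau$, and put $\bar\Phi_v(t)=\Phi_v([t])$. For a regular visit $(t,t')$ with $y<K$, and for $(2K)^{-L}\tau\le h\le K^L\tau$, we have
\begin{equation}
\bar\Phi_v(t-h)\le t'-h',\qquad\bar\Phi_v(t+h)\ge t'+h',\qquad h'=(1-\sqrt\beta)\,h/y.\label{stretch}
\end{equation}
Indeed, follow the path for $\lfloor(1-\sqrt\beta/2)(1+1/y)h\rfloor$ steps in either direction. By (\ref{reg}) it moves horizontally by less than $h-\beta\tau$ and vertically by more than $h'$.

The set $H_v=\{t:Q_v([t])>M\}$ is determined by $\bar\Phi_v$. If $t\in H_v$, then either $Q_v(t)>M$ or the point $(t,\Phi_v(t))$ is irregular. So $\sum_v|H_v|\le B+\beta Z$. Conversely, a regular visit longer than $M$ has $W>3\tau/\beta$. If also $1/2\le y\le2$, then (\ref{reg}) gives $(t-\tau,t+\tau]\subset H_v$.

$iv)$ \textit{Inequalities along the routes.} For a route $r$ of $k$ nodes, let $\Psi_{r,i}$ be the composition of the maps $\bar\Phi$ of its first $i-1$ nodes. Consider the intervals $I_{r,i}(t)=(\Psi_{r,i}(t-\tau),\Psi_{r,i}(t+\tau)]$. Every integer belongs to $I_{r,i}(t)$ for exactly $2\tau$ values of $t$. To a customer entering $r$ at time $t$ assign the numbers
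\[
g=\min\Big(K^L,\frac{|I_{r,k+1}(t)|}{2\tau}\Big),\qquad g'=\sum_{i\le k}\min\Big(1,\frac{|I_{r,i}(t)\cap H_{r_i}|}{2\tau}\Big).
\]
Suppose first that the maps $\bar\Phi_v$ are deterministic. Then the sum of $g$ over the customers has mean at most $(N+O(L\tau))\sum a_r$, and the sum of $g'$ has mean at most $\rho\sum|H_v|$. Since $\sum a_r\le|V|$, each sum exceeds its mean by $\beta Z$ with probability at most $\exp(-c(K,L)\beta^2Z)$.

The maps are monotone, so there are only $\exp(O(Z\log(\beta\tau_0)/(\beta\tau_0)))$ choices for them. For large $\tau_0$ a union bound therefore covers the actual, random maps. Almost surely, for large $N$,
\begin{equation}
\sum_{\text{customers}}(g-1)\le2\beta Z,\qquad\sum_{\text{customers}}g'\le\rho B+2\beta Z.\label{routes}
\end{equation}

$v)$ \textit{Conclusion.} Take a customer whose visits are all regular, with values $y_1,\dots,y_k$. If some $y_i=K$, then $g-1+\sum(y_i-1)\ge1$. Otherwise (\ref{stretch}) gives $g\ge(1-\sqrt\beta)^L/\prod y_i$, and so
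\[
g-1+\sum(y_i-1)\ge\sum(y_i-1-\log y_i)-o(1).
\]
Fix $\zeta\in(0,1/2)$ with $(1+2\zeta)^{-L}\ge(1+\rho)/2$. Add (\ref{nodes}) to the first inequality in (\ref{routes}). We find that all but $\delta'Z$ customers have only regular visits, all with $|y_i-1|\le\zeta$. Here $\delta'$ is as small as we like when $K$ is large and $\beta$ is small.

For such a customer, by $iii)$, every visit longer than $M$ contributes at least $(1+\rho)/2$ to $g'$. Thus
\[
\tfrac{1+\rho}{2}\,(B-L\delta'Z)\le\rho B+2\beta Z,
\]
and $B\le\delta Z$. Finally, $M\le2^{j_1+1}\tau_0/\beta$, which does not depend on the network.
\end{proof}

\medskip

By $i)$, the rate of visits longer than $M$ is $\sum_v\PP\{Q_v>M\}$. Hence the visits made by customers who stay in the network longer than $M$ have rate $o(|V|)$ as $M\to\infty$, uniformly in the network.

\section{The entropy inequality}

Consider one slotted node, initially empty. Its arrivals at the times $t\ge1$ are independent Poisson variables with means $\lambda(t)$, where $\lambda$ has finite support. Let $b^\circ(t)$ be the probability of a departure at time $t$. Put $p(x)=1-e^{-x^+}$.

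\begin{lemma}
\label{one}The map $\lambda\mapsto b^\circ$ does not increase $\ell^1$ distances. For every $c>0$,
\[
\sum_t(\lambda(t)-c)^+-\sum_t(b^\circ(t)-c)^+\ge\sum_tp(\lambda(t)-c)\,p(c)\,p(c-\lambda(t+1)).
\]
\end{lemma}

\begin{proof}
Couple two queues $Q,Q'$ with inputs $\lambda,\lambda'$. Common customers arrive at rate $\min(\lambda,\lambda')$. Red ones join $Q$ at rate $(\lambda-\lambda')^+$, and blue ones join $Q'$ at rate $(\lambda'-\lambda)^+$. The quantity $(Q-Q')^+$ grows only through red arrivals, and it drops by one in each slot in which only the first node works. So there are no more such slots than red customers. This gives the first claim.

Now let $Q'$ be stationary, with $\lambda'\equiv c<1$. Suppose a red and a common customer arrive at time $t$, and a blue one at $t+1$. Both nodes work in between, so one red arrival is cancelled. The probability of this event is the $t$-th term on the right, and the inequality follows. For $c\ge1$ it is immediate from $b^\circ\le1$.
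\end{proof}

\medskip

For $0<\eta<1$ we use the bounded version of the logarithm
\[
f(x)=\log\max(x,\eta)\ \text{ for }x\le2,\qquad f(x)=\log2+1-2/x\ \text{ for }x\ge2 .
\]
It satisfies $f(x)\le\log x$ for $x\ge\eta$. Moreover,
\[
\varphi(x):=xf(x)=x\log\eta+(x-\eta)^++\int_\eta^2(x-c)^+\frac{dc}{c}.
\]
Let $\bar\lambda$ be $\lambda$ truncated to $[\eta,1]$, and let $e=(\lambda-1)^+$. We integrate Lemma \ref{one} over $c<1$, use $b^\circ\le1$ for $c\ge1$, and note that $\sum\lambda=\sum b^\circ$. With an absolute constant $c_0>0$ this gives
\begin{equation}
\sum_t\big(\varphi(\lambda(t))-\varphi(b^\circ(t))\big)\ge c_0\sum_t\Big[\big((\bar\lambda(t)-\bar\lambda(t+1))^+\big)^3+\min(e(t),e(t)^2)\Big].\label{diss}
\end{equation}

\section{Poisson behavior on finite time intervals\label{weak}}

Fix $T$. Customers entering at the times $1,\dots,T$ are called \emph{new}, and earlier ones \emph{old}. The \emph{pruned} network is obtained by deleting, at time $0$, all customers who entered before $-M$.

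Pruning changes little. A node which holds such a customer either has $Q_v(0)>M'$ or serves him within $M'$ slots. By Section \ref{tight}, the mean number of these nodes is $o(|V|)$ as $M\to\infty$. A node at which the two networks differ can affect at most two other nodes per slot. So the mean number of nodes affected during $[0,T]$ is also $o(|V|)$, uniformly in the network.

We work in the pruned network and condition on the history up to time $0$. For times in $[1,T]$ define:

\begin{itemize}
\item $\lambda_v(t)$, the conditional mean number of new arrivals to $v$ at time $t$;
\item $b_v(t)$, the conditional probability that a new customer leaves $v$ at time $t$;
\item $K_v(t,t')$, the conditional probability that an extra customer, put into $v$ at time $t$, would leave it at $t'$.
\end{itemize}

\noindent At other times these quantities are zero. Note that $\lambda_v\le T$.

\begin{lemma}
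\label{local}Fix $T,M,k$. The following statements hold up to errors whose means tend to zero uniformly as $\varepsilon\to0$.

(a) For distinct $v_1,\dots,v_k$, the numbers of new arrivals are conditionally independent Poisson variables with means $\lambda_{v_i}(t)$. The error is in total variation.

(b) An extra customer entering $r$ at time $t_1$ leaves its first $i$ nodes at the times $t_2,\dots,t_{i+1}\le T$ with conditional probability $\prod_{j\le i}K_{r_j}(t_j,t_{j+1})$.
\end{lemma}

\begin{proof}
Join two nodes if they lie on the route of a customer who entered during $[-M,T]$. A shortest path in this graph uses distinct customers, and $a_v\le1$, $a_{uv}\le\varepsilon$. So two given distinct nodes are at distance $d$ with probability at most $\varepsilon(L(M+T+1))^d$. A similar bound holds if several independent copies of the new customers are superposed.

The history of a node during $[0,T]$ is determined by the customers whose routes meet the ball of radius $T$ around it. Given boundedly many distinct nodes, explore their balls one after another. For routes examined in an earlier ball, use an independent copy of the new customers. This produces conditionally independent histories, and they coincide with the true ones outside an event of probability $O(\varepsilon)$.

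An extra customer changes histories only within distance $T$ of the nodes he has visited. The nodes of his route are far apart with probability $1-O(\varepsilon)$, so he finds each of them undisturbed. This proves (b).

For (a), remove the new customers whose routes meet $v_1,\dots,v_k$. They form a Poisson family, independent of the rest. Since $\sum_ua_{uv}\le L$, with probability $1-O(\varepsilon)$ each of their routes meets only one $v_i$, and no other node lies on two of them. With probability $1-O(\varepsilon)$ the distinct nodes of these routes are also far apart. Now put the customers back. Each reaches his node $v_i$ at the time at which he would reach it alone. By the above coupling these times are conditionally independent marks, so the counts are independent Poisson variables. Their means are close to the $\lambda_{v_i}(t)$, because the counts are dominated by Poisson$(T)$ variables.
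\end{proof}

\section{Entropy $\Longrightarrow$ Poisson Hypothesis\label{proofA}}

We prove Theorem \ref{TA}. Take any sequence of networks with $\varepsilon\to0$. Let $T\to\infty$ so slowly that, with a suitable $M=M(T)$, the errors of Section \ref{weak} vanish even when multiplied by any fixed power of $T$. Let $\eta\to0$ still more slowly. We call a quantity \emph{negligible} if its mean is $o(T|V|)$, and we write
\[
\langle X\rangle=\frac{1}{T|V|}\,\E\sum_{v,t}X_v(t).
\]
By Section \ref{tight}, the number of services of old customers during $[0,T]$ is negligible. So is the number of new customers still present at time $T$.

$i)$ \textit{Old customers can be ignored.} Let $b_v^\circ$ be the output which corresponds to $\lambda_v$ in Lemma \ref{one}. Let $D$ be the set of departure times from $v$ in $[1,T]$, and $D'\subset D$ the set of those of new customers. Let $D^\circ$ be the departure times in $[1,T]$ of a node which receives only the new arrivals of $v$. Then $D^\circ\subset D$ and $|D^\circ|\ge|D'|$. Hence $|D^\circ\triangle D'|\le2|D\setminus D'|$. By Lemma \ref{local}(a), and since $\langle b^\circ-b\rangle=\langle\lambda-b\rangle\to0$, we get
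\begin{equation}
\langle|b-b^\circ|\rangle\to0.\label{bb}
\end{equation}

$ii)$ \textit{The inequality along a route.} To a visit $(t,t')$ of a new customer to $v$ assign
\[
\sigma=\frac{\lambda_v(t)}{\max(b_v(t'),\eta)}.
\]
The mean of a sum over Poisson points is computed by inserting one extra point, so Lemma \ref{local}(b) applies to sums over new customers. First, it shows that $\sum_t\lambda_v(t)K_v(t,t')=b_v(t')$ up to a vanishing error. Next, let $\psi$ be a function on $[1,T]$ with values in $[0,1]$, determined by the history up to time $0$. Up to a vanishing error times $a_r$,
\begin{align}
\E\sum_{\text{new customers of }r}\sigma_1\cdots\sigma_{i-1}\,\psi(t_i)&=a_r\,\E\sum_{t_1,\dots,t_i}\psi(t_i)\prod_{j<i}\frac{\lambda_{r_j}(t_j)K_{r_j}(t_j,t_{j+1})}{\max(b_{r_j}(t_{j+1}),\eta)}\nonumber\\
&\le a_r\,\E\sum_t\psi(t).\label{tele}
\end{align}
In the last step we summed first over $t_1$, then over $t_2$, and so on.

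$iii)$ \textit{No entropy is lost.} Call a new customer \emph{good} if he leaves the network by time $T$ and meets $\lambda\ge\eta$ at each arrival. The mean number of the other new customers is at most $(\eta+o(1))T|V|$. As $|f|\le2+\log(1/\eta)$, they contribute negligibly to $\sum(\varphi(\lambda)-\varphi(b))$. For a good customer,
\[
\sum_{\text{his visits}}\big(f(\lambda_v(t))-f(b_v(t'))\big)\le\log\prod\sigma_j\le\prod\sigma_j-1.
\]
Sum over the good customers, and use (\ref{tele}) for whole routes with $\psi=1$. We obtain $\langle\varphi(\lambda)-\varphi(b)\rangle\le o(1)$. By (\ref{bb}) and (\ref{diss}),
\begin{equation}
\langle(\lambda-1)^+\rangle\to0,\qquad\langle|\lambda(t+1)-\lambda(t)|\rangle\to0.\label{slow}
\end{equation}
Here we used that the total rise of $\bar\lambda$ equals its total fall.

$iv)$ \textit{The rates are the predicted ones.} By the contraction in Lemma \ref{one}, the function $b^\circ$ also varies slowly in the sense of (\ref{slow}), and hence so does $b$. For large fixed $m$, few visits last longer than $m$. So the averages of $\lambda$ and of $b$ over $m^2$ consecutive slots are close, and therefore $\langle|\lambda-b|\rangle\to0$.

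It follows that $\langle|b(t+j)-\lambda(t)|\rangle\to0$ for every fixed $j$. By the first part of (\ref{slow}), a negligible set of slots receives a negligible number of visits. The visits with $\lambda<\zeta$ number at most $\zeta T|V|$ in the mean. Thus $\sigma=1+o(1)$ for all but a negligible number of visits.

Apply (\ref{tele}) at each node $v$ of each route, with $\psi=\mathbf 1\{\lambda_v(t)>\rho_v\}$. We get $\langle\lambda\psi\rangle\le\langle\rho_v\psi\rangle+o(1)$. Old arrivals are negligible, so $\lambda_v$ and $\rho_v$ have asymptotically the same average over $[1,T]$. Hence $\sum_v\sum_{t=1}^T|\lambda_v(t)-\rho_v|$ is negligible.

$v)$ \textit{End of the proof.} For all but $o(|V|)$ nodes, the following quantities tend to zero uniformly: $T^{-1}\E\sum_{t=1}^T|\lambda_v(t)-\rho_v|$, the mean number of old arrivals per slot, and the probability of being affected by pruning. Take $k$ such nodes and a window of $m$ slots. Average Lemma \ref{local}(a) over the positions of the window in $[1,T]$. By stationarity, the arrivals to these nodes in any window of $m$ slots are asymptotically independent Poisson variables with means $\rho_{v_i}$.

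By Proposition \ref{short}, after removing $\delta|V|/2$ more nodes we may assume that $\PP\{Q_v>M'\}\le\delta/(4k)$, with $M'$ fixed. A queue started from $M'$ customers, with Poisson input of rate at most $\rho$, empties within $m-k$ slots with probability near one when $m$ is large. After that it coincides with every queue started lower. So the queues during the last $k$ slots are also close in law to the predicted ones. $\blacksquare$

\section{Pools and circuits\label{pools}}

We turn to Theorem \ref{TB}. Let $n$ be a large parameter. A \emph{pool} $(s,w)$ consists of $\lceil wn\rceil$ nodes with service time $s$, and each arriving customer picks one of them uniformly. Its \emph{capacity} is $w/s$. A \emph{source} of rate $a$ is a Poisson stream of intensity $an$.

A \emph{circuit} is a finite acyclic arrangement of sources, pools, random splittings, mergers and exits. Several flows may share a pool and separate afterwards. The \emph{rate} of a flow is its long-run intensity divided by $n$. The rates entering a pool always add up to less than its capacity. A circuit fed by sources is an asynchronous network with $\varepsilon=O(1/n)$.

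We describe a flow by its counting function $\Lambda(t)$, divided by $n$, and write $\Lambda(u,t]=\Lambda(t)-\Lambda(u)$. A source has $\Lambda(0)=0$. The count after a pool is the count before it minus the customers inside. The \emph{distance} between two flows on an interval is the uniform distance, minimized over an additive constant.

\subsection{The limit $n\to\infty$}

Let flows $\Lambda_c$ enter a pool, and let $\Lambda=\sum\Lambda_c$. Their order of arrival is recorded by non-decreasing functions $N_c$ with $\sum N_c(x)=x$ and $\Lambda_c=N_c\circ\Lambda$. Let $\Gamma_j$ be the sum of the first $j$ terms of a sequence of independent standard exponential variables. The limiting output flows are
\begin{equation}
B_c(t)=\E N_c(Y(t)),\qquad Y(t)=\min_{j\ge0}\big[\Lambda(t-(j+1)s)+w\Gamma_j\big].\label{pool}
\end{equation}
For $w=1$ these are the mean outputs of a single node with Poisson inputs $\Lambda_c$. Two properties will be used repeatedly.

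\begin{enumerate}
\item[(P1)] The total output $\E Y$ is monotone in $\Lambda$. It commutes with time shifts and with the addition of constants.
\item[(P2)] Let $J$ be the first index attaining the minimum. If $\Lambda(u,t]\le\mu(t-u)+\sigma$ for all $u<t$, then $J=j$ implies $w\Gamma_j\le\mu sj+\sigma$. So $J$ has an exponential tail when $\mu<w/s$.
\end{enumerate}

Our circuits will also have \emph{inputs}, about whose remote past we know only that
\begin{equation}
\Lambda(u,t]\le5(t-u+1)\quad\text{for all }u<t.\label{hard}
\end{equation}
Each input will pass through one pool of capacity greater than $6$, shared only with a source of rate $1$, and will then exit. We call this pool its \emph{isolator}.

\begin{lemma}
\label{lln}Fix such a circuit, and let the inputs be deterministic, possibly depending on $n$. As $n\to\infty$, the flows are tight for convergence at continuity points. In every limit a source equals $at$, a splitting multiplies a flow by constants, and each pool obeys (\ref{pool}) with some functions $N_c$.
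\end{lemma}

\begin{proof}
We show by induction along the circuit that the content of each pool, divided by $n$, has all moments bounded uniformly in $t$ and $n$. The arrivals to a pool during $(t-u,t]$ are at most the content upstream at time $t-u$ plus the later emissions of the sources towards this pool. For an isolator we use (\ref{hard}) instead. A union bound over integer $u$ shows that $\sup_u(\Lambda(t-u,t]-\mu u)$ has bounded moments for some $\mu$ below the capacity. Given the arrivals, Chernoff's bound for a single node completes the induction. Tightness follows, since the flows are monotone and the $N_c$ are $1$-Lipschitz.

A customer has left by time $t$ if and only if, for each $j\ge0$, his $j$-th predecessor at the same node arrived by time $t-(j+1)s$. Given the arrivals to the pool, the gaps between these predecessors in the order of arrival are independent and geometric, with mean $\lceil wn\rceil$. For two different customers they are asymptotically independent. The moment bound allows us to discard large $j$ and remote arrivals. Chebyshev's inequality now gives (\ref{pool}).
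\end{proof}

\subsection{Ideal elements}

From now on we work with the limiting equations. Three further elements are limits of pools.

\begin{itemize}
\item A \emph{delay} $\Lambda(t)\mapsto\Lambda(t-s)$ is the limit $w\to\infty$.
\item A \emph{smoothing} is convolution with a smooth probability density of compact support. To approximate it, split the flow, delay the parts and merge them.
\item A \emph{fluid node} of capacity $\mu$ is the limit $s\to0$, $w=\mu s$. For it $Y(t)=\inf_{u\ge0}[\Lambda(t-u)+\mu u]$. While it has a backlog, the fluid arriving during $dt$ with total density $\lambda$ leaves during $(\lambda/\mu)\,dt$. Otherwise the fluid passes unchanged.
\end{itemize}

A circuit which may contain these elements is called \emph{ideal}. Say that flows of rate $a$ \emph{converge} if the functions $\Lambda(t)-at$ are uniformly bounded and tend locally uniformly to a continuous limit. Then we have:

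\begin{enumerate}
\item[(P3)] If the flows entering an element converge, so do the flows leaving it. This remains true if pools tend to an ideal element at the same time. For a smoothing, bounded convergence almost everywhere of the entering flow is enough.
\end{enumerate}

\noindent Indeed, the $N_c$ are $1$-Lipschitz, and they are uniquely determined when $\Lambda$ is continuous. The lag $Js$ is tight by (P2). In the fluid limit $w\Gamma_j-\mu sj\to0$ uniformly for bounded $js$. The claim about smoothing is the convergence of Riemann sums of monotone functions.

We may multiply all rates and all $w$ by one constant. We may also change the unit of time, keeping the rates. Finally, we may shift a flow in either direction relative to the others, since the others can be delayed. Outputs are described up to a fixed delay.

\section{Pulses\label{pulses}}

The \emph{shape} of a flow is its density divided by its rate. A \emph{pulse} is a flow whose shape $g$, after a shift, is a step function with finitely many steps such that
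\[
g\le1\text{ on }(-\infty,0),\qquad g\ge1\text{ on }(0,\infty),\qquad g(0+)>1,
\]
and $g-1$ has compact support and zero integral. Its \emph{excess} is $\int_0^\infty(g-1)$. A \emph{rectangle} $(h,d)$ is a pulse with $g=h$ on $(0,d)$ and $g=1$ afterwards.

\begin{lemma}
\label{front}Let $h>1$ and $\eta>0$. From rectangles $(h,1)$ of finite total rate an ideal circuit makes a pulse of rate $1$ with
\[
g\le\eta\text{ on }(-1,0),\qquad\int_0^tg\ge t/\eta\ \text{ for }0\le t\le2,\qquad g=1\text{ on }(2,\infty).
\]
\end{lemma}

\begin{proof}
Start with a source, $g=1$, and repeat the following step. Send the flow through a fluid node of capacity $b(1+h)/2$, together with a rectangle of large rate $b$ placed on $(-1,0)$. Then discard the rectangle.

For large $b$ the node has a backlog exactly on an interval $(-1,u)$ with $1\le u\le2$. Let $\phi$ map arrival times to departure times, shifted so that $\phi(0)=0$. Then $\phi'\ge2h/(1+h)$ on $(-1,0)$, $\phi'\le q$ on $(0,u)$ with some $q=q(h)<1$, and $\phi'=1$ elsewhere. The new shape at $\phi(t)$ is $g(t)/\phi'(t)$.

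So the flow is a pulse with $g=1$ beyond $2$. The bound for $g$ on $(-1,0)$ decreases geometrically. Also $\phi^{-1}(t)\ge t+(1-q)\min(t,1)$ for $t\ge0$. Since $\int_0^tg$ is the composition of the maps $\phi^{-1}$, enough steps give the claim.
\end{proof}

\medskip

The next lemma exchanges duration for rate.

\begin{lemma}
\label{divide}For every pulse $\pi$ there is $C$ such that, for $d\le1/C$, an ideal circuit makes a rectangle $(2,d)$ of rate $1$ from a flow of shape $\pi$ and rate $Cd$.
\end{lemma}

\begin{proof}
A fluid node whose capacity is slightly above the rate turns $\pi$ into a rectangle $(H,\ell)$. Take it at rate $1$. Send it with a source of rate $1$ through a fluid node of capacity $\mu=H+1-\eta$, where $\eta$ is small. The backlog $\eta\ell$ drains in time $u=\eta\ell/(\mu-2)$. The source comes out as a rectangle of height $\mu/2$ and excess $\eta\ell/\mu$.

The first flow comes out at the level $H\mu/(H+1)$ and then at the lower level $\mu/2$, for a total time $\ell+u$. Its mean level is $H'=(H\ell+u)/(\ell+u)$. A fluid node of capacity $H'$ turns it into the rectangle $(H',\ell+u)$. Both parameters have changed by $O(\eta)$. So the operation can be repeated $c/\eta$ times, with a small $c>0$ depending on $\pi$.

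We obtain $c/\eta$ rectangles, with heights bounded away from $1$ and excesses of order $\eta$. Merge each with a source so that all excesses equal $c_1\eta$. The heights remain above some $h>1$. Fluid nodes now give identical rectangles $(h,c_1\eta/(h-1))$, of total rate at least $c/\eta$. Apply Lemma \ref{front} with parameter $1/3$ in the corresponding unit of time, and then a fluid node whose capacity is twice the rate. The result is a rectangle $(2,c_2\eta)$ of rate at least $c_3/\eta$.
\end{proof}

\medskip

Suppose a construction uses sources and rectangles $(2,d_i)$ of rates $b_i$. We define its \emph{cost} as $\sum b_id_i$. Below, such a rectangle is always sent to a fluid node which is empty until its raised part begins, and it is discarded afterwards. So the shape of the rectangle before the raised part has no effect on the result.

\begin{lemma}
\label{spike}Let $m,\eta>0$ and $0<\omega<1$. There is a flow of rate at most $\eta$ which carries mass $m$ in an interval of length $\omega$ (the \emph{spike}). The rest of it has mass at most $\eta(t-u+1)$ in each $(u,t]$. Its shape is $1$ outside $[-C,C]$, it uses rectangles of length at most $1$, and its cost is at most $C+32m\log(1/\omega)$. Here $C=C(m,\eta)$.
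\end{lemma}

\begin{proof}
Lemma \ref{front}, in the time unit $1/2$, gives a flow of arbitrarily small rate $a$, with mass $m$ in $[0,1]$ and density at most $a$ elsewhere.

Suppose this mass now occupies $[0,D]$, and the density to the left is at most $a$. Send the flow through a fluid node of capacity $12m/D$, together with a rectangle $(2,D)$ of rate $8m/D$ placed on $(-D,0)$. The node is empty before $-D$ and has a backlog throughout $(-D,D]$. The mass arriving in $[0,D]$ is $9m$, so the spike leaves in an interval of length $3D/4$. The density to its left does not increase. This step costs $8m$, and $4\log(1/\omega)+1$ steps suffice.

By induction, each step delays the fluid by at most $D$. Indeed, the previous delays add up to at most $4$. So the rest of the flow has mass at most $a(t-u+4)$ in $(u,t]$, and the backlog is at most $5m+5a\le6m$. This also proves the remaining claims.
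\end{proof}

\section{Locking the phases}

In this section we make, at a small cost, a flow which is concentrated very near the integers for a long time. First we make a short piece of it.

\begin{lemma}
\label{seed}Let $\kappa,\delta>0$. There are $m$, as large as we wish, and $T_1$, with the following property. For all $\eta>0$ and $0<\omega\le1/2$ there is a flow of rate $a\le\eta$ and cost at most $C+\kappa\log(1/\omega)$, which is the sum of three measures:
\begin{enumerate}
\item one carried by $(\Z+[0,\omega])\cap[-T_1,\infty)$, with mass at least $5m/2$ in $[-3m/2,0]$;
\item one of total mass at most $\delta$;
\item one with mass at most $\eta(t-u+1)$ in each $(u,t]$.
\end{enumerate}
The function $\Lambda(t)-at$ has oscillation at most $C$, is constant before $-C$, and converges as $t\to\infty$ uniformly in $\omega$. The constant $C$ does not depend on $\omega$.
\end{lemma}

\begin{proof}
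Let $R$ be a large integer, $m=4R^2$, and $T_1=(R+1)m$. Send $R+1$ flows from Lemma \ref{spike}, with a very small parameter $\eta'$, through the pool $(1,1)$. Flow $0$ has a spike of mass $\sqrt R$ in $[0,\omega]$. Flows $1,\dots,R$ have spikes of mass $m$ in consecutive intervals of length $1/(2R)$ in $[1/2,1]$.

Look at one node. With probability at least $1-e^{-\sqrt R}-O(R\eta')$ it is idle at time $0$, it receives a customer from spike $0$, and it receives only spike customers during $[0,1]$. Then all spike customers are served in one busy period, and they leave at times in $\Z+[0,\omega]$.

The number of customers ahead of a given customer of spike $i$ lies between Poisson variables with means $(i-1)m$ and $im+\sqrt R$. Since $\sqrt{Rm}=o(m)$, he leaves during $[(i-\frac54)m,(i+\frac14)m]$ with probability tending to one as $R\to\infty$.

Discard flow $0$, shift flow $i$ by the integer $-(i+\frac14)m$, and merge. Run the whole construction with all rates and pool sizes multiplied by $3/R$. The spike customers then have total mass $3m$, of which at most $3m(e^{-\sqrt R}+O(R\eta'))$ is outside $\Z+[0,\omega]$. The coefficient of $\log(1/\omega)$ in the cost is $96/\sqrt R$.

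By (P2) the waiting times have exponential tails, uniformly in $\omega$ and in small $\eta'$. So the other customers have mass at most $C(R)\eta'(t-u+1)$ in $(u,t]$. The last claims also follow from (P2).
\end{proof}

\begin{lemma}
\label{comb}Let $\kappa,\delta>0$ be small, let $T$ be large, and let $e^{-T}\le\omega\le1/2$. There is a continuous flow $B$ of rate $a\in[1-\kappa,1)$, made at cost at most $3\kappa T$ from rectangles of length at most $\kappa T$, such that:

(a) $B(t+1)\le B(t)+1$, and the oscillation of $B(t)-at$ is at most $3\kappa T$;

(b) for some $c$ and all $t\in[T/4,T]$,
\[
\lfloor t-\omega\rfloor-\delta\le B(t)-c\le\lfloor t\rfloor+\delta;
\]

(c) $B(t)-at$ is constant for $t\le-T$, and constant up to $o(1)$ for $t\ge5T$, as $T\to\infty$.
\end{lemma}

\begin{proof}
The constants are chosen in the following order. Take $m,T_1$ from Lemma \ref{seed} for $\kappa$ and $\delta/10$, with $m$ large. Take the shape $g$ of Lemma \ref{front}, with $h=2$ and a parameter $\eta_1$ much smaller than $\delta/T_1$. Let $E$ be its excess. Choose a small $\theta\le\kappa$ and put $\ell=2\theta T/E$. The flow with density $(1-\theta)g(t/\ell)$ then costs at most $\kappa T$ and has constant density before $-T$. Merge it with the flow of Lemma \ref{seed} for $\eta=\min(\eta_1,\theta/4)$. Let $B$ be the output of the pool $(1,1)$ fed by this sum.

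Claim (a) follows from the unit service time and (P1). The input satisfies $\Lambda(u,t]\le a(t-u)+2\theta T+C$, and $1-a\ge3\theta/4$. So by (P2) we have $J\le3T$ outside an event of exponentially small probability. This gives (c).

For (b), look at one node. The load is $O(\eta_1)$ on $(-\ell,-T_1)$ and subcritical before, and $\ell\to\infty$. So the node is idle at $-T_1$ with probability at least $1-\delta/10-O(\eta_1)-o(1)$. Outside a further event of probability $\delta/10+O(\eta_1T_1)$, all its arrivals in $[-T_1,0]$ lie in $\Z+[0,\omega]$. With probability $1-e^{-cm}$ it gets at least $2m$ arrivals in $[-3m/2,0]$. On these events, at time $0$ it has work at least $m/2$, and its current busy period began in $\Z+[0,\omega]$.

The mean number of arrivals in $(0,t]$ is at least $2t$ for $t\le2\ell$. For $2\ell\le t\le T$ it is at least
\[
(1-\theta)(t+2\theta T)\ge t+\theta T/2 .
\]
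Hence this busy period lasts until $T$ with probability $1-e^{-cm}-o(1)$. Moreover, whatever happened before time $0$, the node is busy throughout $[T/4-1,T]$ outside an event of exponentially small probability. Its departures there form a lattice $\Z+\phi$ with $0\le\phi<1$, and $\PP\{\phi>\omega\}\le\delta/2$. So $B(t)=c+\E\lfloor t-\phi\rfloor+o(1)$ on $[T/4,T]$, which gives (b).
\end{proof}

\section{Locked phases $\Longrightarrow$ amplification}

For a flow $\Lambda$ of rate $G$ put $\Lambda^\sharp(t)=(2/G)\Lambda(t/2)$. This is the same flow, normalized to rate $1$ and measured in half the unit of time.

\begin{proposition}
\label{amp}There is a flow $\Lambda_*$ with density at most $2$, with $\Lambda_*(t)=t$ outside $[-1,6]$ and $\Lambda_*(1)<1$, which has the following property. For every pulse $\pi$ of rate $1$, every $G$ and every $\eta>0$, an ideal circuit turns $\pi$ into a flow $\Lambda$ of rate $G$ such that $\Lambda^\sharp$ is within $\eta$ of $\Lambda_*$ on the whole line. The last element of the circuit is a pool with service time at most $1/2$ and capacity at most $9G/2$.
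\end{proposition}

The point is that $\Lambda_*$ does not depend on $\pi$, and that the gain $G$ is arbitrary.

\medskip

\begin{proof}
Put
\[
Z=\max_{j\ge0}\Big(\frac{j+1}{2}-\Gamma_j\Big),\qquad v=\E\operatorname{dist}(Z,\tfrac12\Z).
\]
The law of $Z$ has a continuous component, so $v>0$. Let $\delta=v/12$. Let $k_*=\lfloor c_*T\rfloor$, with a small absolute constant $c_*$, and $\omega_k=2^{k-k_*}/T$.

Take the flow $B$ of Lemma \ref{comb} with $\omega=\omega_0$. Split off two flows $\Lambda_1=\Lambda_2=B/4$ and discard the rest. For $k=0,\dots,k_*-1$ perform the following \emph{round}: delay flow $1$ by $\omega_k$, and then send both flows through a pool $(1,1)$. We follow the sum $\Lambda=\Lambda_1+\Lambda_2$ and the difference $D=\Lambda_1-\Lambda_2$. Initially $D=0$.

$i)$ \textit{The pools have short memory.} After the delay, the sum lies between $\Lambda(t-\omega_k)$ and $\Lambda(t)$. Let $\omega'\le1/T$ be the total of the delays $\omega_k$ applied so far. By Lemma \ref{comb}(a) and (P1), we have $\Lambda(t+j-\omega')\le\Lambda(t)+j/2$ for all integers $j\ge1$, at every stage. Hence
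\begin{equation}
\Lambda(u,t]\le(t-u)/2+1.\label{incr}
\end{equation}
By (P2), $\E e^{\gamma J}\le C$ in all rounds, with absolute constants $\gamma,C$. In the same way, the oscillation of $\Lambda(t)-at/2$ stays below $2\kappa T$.

$ii)$ \textit{The phases stay locked.} Put $r_k(t)=C_1^{k+1}e^{-\gamma(t-T/4)}$ and $e_k=\delta+r_k$, where $C_1$ is a large absolute constant. We claim that before round $k$, for some $c_k$ and all $t\le T$,
\begin{equation}
\tfrac12\lfloor t-\omega_k\rfloor-e_k(t)\le\Lambda(t)-c_k\le\tfrac12\lfloor t\rfloor+e_k(t).\label{sand}
\end{equation}
For $k=0$ this follows from Lemma \ref{comb}(b) and (\ref{incr}). The delay replaces $\omega_k$ by $2\omega_k=\omega_{k+1}$, and $e_k(t)$ by at most $e_k(t-1)$.

For the input $\frac12\lfloor t\rfloor$, formula (\ref{pool}) gives $Y(t)=\frac12\lfloor t\rfloor-Z$. Let $J'$ be the larger of the minimizing indices for this input and for the true one. Then the true $Y$ satisfies
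\begin{equation}
\tfrac12\lfloor t-\omega_{k+1}\rfloor-e_k(t-2-J')\le Y(t)+Z-c_k\le\tfrac12\lfloor t\rfloor+e_k(t-2-J').\label{Y}
\end{equation}
Take expectations and use $i)$. We get (\ref{sand}) for $k+1$, with $c_{k+1}=c_k-\E Z$.

$iii)$ \textit{The delay acts as a priority.} We claim that before round $k$, at all half-integers $t\le T$,
\begin{equation}
D(t)\le-kv/2+r_k(t).\label{drift}
\end{equation}
The delay can only decrease $D$. Consider the flows after it, near an integer $i\le T-\frac12$, and put $e=e_k(i-2)$. By (\ref{sand}), flow $1$ has mass at most $2e$ in $(i-\frac12,i+\omega_k]$, and flow $2$ has mass at most $2e$ in $(i+\omega_k,i+\frac12]$. So flow $2$ arrives first, apart from these errors.

Let $N=N_1-N_2$. This is a $1$-Lipschitz function with $D=N\circ\Lambda$. Put $x_\pm=\Lambda(i\pm\frac12)$ and $x_0=\Lambda(i+\omega_k)$. Then
\begin{align*}
N(x)&\le N(x_-)-(x-x_-)+4e&&\text{on }[x_-,x_0],\\
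N(x)&\le N(x_+)-(x_+-x)+4e&&\text{on }[x_0,x_+].
\end{align*}
Both $x_\pm$ are within $e$ of $c_k+\frac12\Z$. Therefore on $[x_-,x_+]$
\[
N(x)\le\max D(i\pm\tfrac12)-\operatorname{dist}(x-c_k,\tfrac12\Z)+5e .
\]
After the pool the difference is $\E N(Y(t))$, where $\Lambda(t-1-J)\le Y(t)\le\Lambda(t-1)$. At a half-integer $t$ the two integer parts in (\ref{Y}) coincide. So the new difference is at most
\[
-kv/2-v+6\delta+7\,\E r_k(t-3-J')\le-(k+1)v/2+r_{k+1}(t).
\]
This proves (\ref{drift}). Choose $c_*\le1/2$ so that $C_1^{k_*}e^{-\gamma T/2}\to0$. After the last round, $D(T)\le-c_*vT/2+O(1)$.

$iv)$ \textit{Nothing happens far away.} For $t\le-T$ both flows remain linear, and $|D|\le\sum\omega_k=o(1)$. For late times put $r'_k(t)=C_1^{k+1}e^{-\gamma(t-5T)}$. Repeat $ii)$ with the reference input $at/2$, using Lemma \ref{comb}(c). We find that $\Lambda$ is linear up to $o(1)+r'_k(t)$, uniformly in $k$. A delay therefore changes $D(t)$ by at most $o(1)+2r'_k(t-1)$. A pool replaces $D(t)$ by an average of its values at times after $t-1-J$. Hence $|D(t)|\le k\,o(1)+r'_k(t)$, and finally $D=o(T)$ on $[6T,\infty)$.

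$v)$ \textit{Rescaling.} Our output is flow $1$, which equals $(\Lambda+D)/2$ and has rate $a/4$. Up to an additive constant,
\[
\frac{4}{aT}\Lambda_1(Tt)=t+\frac{2}{aT}D(Tt)+O(\kappa).
\]
By (\ref{incr}) its increments are at most $(2/a)(t-u)+o(1)$. Let $\kappa\to0$, with $T=T(\kappa)$ growing fast enough. A subsequence converges uniformly to a flow $\Lambda_*$. By $iii)$ and $iv)$ it has the stated form. The pulse $\pi$ has not been used so far.

Now take $2T$ as the unit of time, and multiply all rates by $4G/a$. The cost becomes $O(G\kappa)$, and the rectangles have length at most $\kappa$. For small $\kappa$, Lemma \ref{divide} makes all of them from a part of the flow $\pi$. The last pool has service time $1/(2T)$ and capacity $4G/a$.
\end{proof}

\section{Amplification $\Longrightarrow$ breakdown\label{proofB}}

\subsection{Correcting errors}

To iterate the amplifier we must turn a whole neighbourhood of $\Lambda_*$ into one exact pulse.

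\begin{lemma}
\label{restore}There are an ideal circuit beginning with an isolator, a pulse $\pi$, and numbers $\eta_0,C_0>0$, such that the following holds for inputs satisfying (\ref{hard}). If the input is within $\eta_0$ of $\Lambda_*$ on the whole line, then the output is exactly $\pi$, shifted by at most $C_0$. If the input is within $\eta_0$ of the flow $t$, then the output has constant density.
\end{lemma}

\begin{proof}
$i)$ \textit{The isolator.} Use a pool $(1,w)$, and write the output of its source as $t+X(t)$. For the input $\Lambda_*$, formula (\ref{pool}) gives
\[
X(t)=-1-\frac1w\int_0^1u\,\big(1+\Lambda_*'(t-1-u)\big)\,du+O(w^{-2}).
\]
The convolution of two non-zero functions of compact support is non-zero. So $X$ is not constant for a large $w$, which we fix. By (P2), $X$ tends exponentially fast to the same limit at $\pm\infty$. The function $N_c$ of the source is the inverse of the total input. Hence changing the input by $\eta_0$ changes $X$ by at most $2\eta_0$.

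$ii)$ \textit{Smoothing.} There is a smoothing kernel $\phi$ for which $\phi'*X$ has a unique global maximum, which is positive and non-degenerate. To see this, take a bump $\psi$ with $z=\psi'*X\not\equiv0$. Let $\check z(t)=z(-t)$ and $\chi=\psi*\check z$. Then $\chi'*X=z*\check z$ is an autocorrelation, so it has such a maximum. This property survives when we cut $\chi$ off far away, add a very wide bump to make it non-negative, and normalize.

For inputs near $\Lambda_*$, the smoothed density $g=1+\phi'*X$ is uniformly $C^2$-close to the density $g_*$ obtained from $\Lambda_*$ itself.

$iii)$ \textit{An exact step.} Choose $\mu>1$ slightly below $\max g_*$, and then a small $\eta_0$. Send $g$ and a new source of rate $1$ through a fluid node of capacity $1+\mu$, and keep the source. There is a single period of backlog, during which $g''<0$. The source leaves during this period with density $(1+\mu)/(1+g)$, where $g$ is taken at the time of arrival. So its density is first below $1$, then increases continuously above $1$, and finally jumps to $1$. Its excess is bounded above and below.

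Send this flow through a fluid node of capacity $h\in(1,2)$, close to $1$. The resulting density is first at most $1$. It then increases continuously to $h$, stays at $h$ for a time between $1$ and a constant, and equals $1$ ever after.

$iv)$ \textit{An exact duration.} Send this flow and a new source of rate $1$ through a fluid node of capacity $\mu_1=(h+3)/2$. Let $\tau$ be the time at which the end of the plateau leaves. The first flow leaves with density at most $(h+1)/2$ before the backlog begins. Its density then increases from $(h+1)/2$ until time $\tau$, and equals $\mu_1h/(1+h)$ on $(\tau-\frac14,\tau)$. On $(\tau,\tau+\frac12)$ both flows leave with density $\mu_1/2$, and afterwards with density at most $\mu_1/2$.

Delay the first flow by $1/4$ and merge the two. The resulting density equals
\[
\mu_2=\frac{\mu_1h}{1+h}+\frac{\mu_1}{2}>\mu_1\ \text{ on }(\tau,\tau+\tfrac14),\qquad\mu_1\ \text{ on }(\tau+\tfrac14,\tau+\tfrac12),
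\]
and it is at most $\mu_1$ elsewhere. Send it with a last source of rate $1$ through a fluid node of capacity $1+(\mu_1+\mu_2)/2$. The backlog lasts exactly from $\tau$ to $\tau+\frac12$. So this source comes out as a fixed pulse $\pi$, shifted by the bounded amount $\tau$.

If the input is near the flow $t$, then $g<\mu$ everywhere, and none of the fluid nodes has a backlog.
\end{proof}

\subsection{The amplifier}

We may assume that $\eta_0<1$, and that $\Lambda_*$ and $t$ are more than $2\eta_0$ apart on $[-6,6]$. Fix an integer
\[
F\ge8(4C_0+1)/\eta_0,\qquad\text{and put }G=4F.
\]
The \emph{ideal amplifier} has $F$ inputs. Each passes through its own copy of the circuit of Lemma \ref{restore}, and the outputs are merged. One copy of $\pi$ merged with $F-1$ constant flows is again a pulse. We apply to it the circuit of Proposition \ref{amp}, with gain $G$ and accuracy $\eta_0/4$, discarding the surplus rate.

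Given $W\ge6$, call a flow \emph{excited} if it is within $\eta_0$ of $\Lambda_*$ on $[-W,W]$. Call it \emph{quiet} if it is within $\eta_0$ of the flow $t$ there.

\begin{lemma}
\label{real}There are a circuit of pools with $F$ inputs, a number $W$, and an interval $I\subset[-W/4,W/4]$ of length $4C_0$, such that the following holds for all large $n$. Suppose the inputs satisfy (\ref{hard}), one of them is excited, and the others are quiet. Then with probability at least $1/2$ the output $\Lambda^\sharp$ is within $\eta_0/2$ of $\Lambda_*(\cdot-\tau)$ on $[-3W/2,3W/2]$, for some $\tau\in I$. Moreover, $\Lambda^\sharp$ always satisfies (\ref{hard}).
\end{lemma}

\begin{proof}
Take circuits of pools which tend to the ideal amplifier, and let $W\to\infty$ along this sequence. For each circuit take any inputs as in the statement, and any solution of the limiting equations.

Along a subsequence the inputs converge almost everywhere. Their limits are within $\eta_0$ of $\Lambda_*$ or of $t$ on the whole line. By (\ref{hard}) and (P2), the functions $X$ produced by the isolators are uniformly bounded and converge almost everywhere. By (P3), the outputs converge locally uniformly to an output of the ideal amplifier. After normalization, that output is within $\eta_0/4$ of $\Lambda_*(\cdot-\tau)$. By Lemma \ref{restore}, $\tau$ lies in a fixed interval $I$ of length $4C_0$.

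The convergence is in fact uniform on $[-4W/5,4W/5]$. If it were not, we could move the origin to bad points $t_W\to\pm\infty$ in this interval. Seen from there, all limiting inputs are within $\eta_0$ of the flow $t$. By Lemma \ref{restore} and (P3), the actual output and the ideal one then converge to the same linear function, a contradiction.

So some fixed member of the sequence has accuracy $\eta_0/3$ on this interval, for all admissible inputs and all solutions. By Lemma \ref{lln} and the monotonicity of flows, it has accuracy $\eta_0/2$ on the slightly smaller interval in the statement, with probability tending to one uniformly in the inputs. The bound (\ref{hard}) holds because a node of the last pool releases at most one customer per service time.
\end{proof}

\subsection{End of the proof of Theorem \ref{TB}}

Fix a large $n_0$. At level $k$ we use the size $n_k=(2F)^kn_0$ and the unit of time $2^{-k}$. The network $\mathcal T_0$ is a source of rate $1$ followed by the pool $(1,4)$. The network $\mathcal T_{k+1}$ consists of $F$ independent copies of $\mathcal T_k$, which feed the circuit of Lemma \ref{real}, built in the units of level $k$.

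Since $G=4F$, the passage to the units of level $k+1$ is exactly the map $\Lambda\mapsto\Lambda^\sharp$. So the output of $\mathcal T_k$, in its own units, has rate $1$ and satisfies (\ref{hard}). Since $n_{k+1}=2Fn_k$, the network $\mathcal T_k$ has at most $Cn_k$ nodes.

Let $p_k$ be the stationary probability that the output of $\mathcal T_k$ is excited, and $q_k$ the probability that it is not quiet. We have $p_0>0$. Indeed, with positive probability the first pool is empty at time $-W-1$, the subsequent arrivals follow $\Lambda_*(t+1)$ closely, and they choose the nodes in cyclic order. Nobody then waits, because $\Lambda_*'\le2$.

Suppose that $q_k\le1/(2F)$. Then with probability at least $Fp_k/2$ one of the $F$ inputs of the next amplifier is excited and the others are quiet. So the conclusion of Lemma \ref{real} holds with probability at least $Fp_k/4$. The function $\Lambda_*(t)-t$ is $1$-Lipschitz. On this event, the output is therefore excited when viewed from any origin within $\eta_0/2$ of $\tau$. Integrating over the origin and using stationarity, we get
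\[
(4C_0+1)\,p_{k+1}\ge\eta_0Fp_k/4,\qquad\text{so that}\qquad p_{k+1}\ge2p_k .
\]
This cannot hold for all $k$. Hence $q_k>1/(2F)$ for some $k$, which we now fix.

Let $\Lambda$ be the output of $\mathcal T_k$, let $s=\eta_0/2$, and let $x=\Lambda(-s,0]$. Then $\E x=s$. Cover $[-W,W]$ by intervals of length $s$. If the increments of $\Lambda$ over all of them are close enough to $s$, then $\Lambda$ is quiet. By Chebyshev's inequality, $\operatorname{Var}x\ge c$, where $c>0$ does not depend on $n_0$ or $k$.

Finally, send $\Lambda$ into a pool $(s,w)$ with large $w$. A node of this pool has $Q\ge2$ at time $0$ if and only if, for some $j\ge1$, it received at least $j+1$ customers in $(-js,0]$. By (\ref{hard}), the values $j\ge2$ contribute $O(w^{-3})$. Therefore
\[
\PP\{Q\ge2\}-\PP\{\hat Q\ge2\}=\frac{\E x^2-s^2}{2w^2}+O(w^{-3})+O(1/n_0).
\]
Fix $w$ so large that this is at least $\delta=c/(4w^2)$ for all large $n_0$, and that this pool contains more than half of all nodes.

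The network is acyclic. A customer exits after the first isolator he enters as part of an input, so each route meets at most two consecutive levels. Hence the lengths of the routes, and the ratios of the service times along them, are bounded. The loads are bounded by the largest ratio of rate to capacity in a fixed finite list of pools, and this ratio is less than $1$. Two nodes of one pool share no route, and the choices in different pools are independent. So $a_{uv}\le Ca_v/n_0$ for $u\ne v$. Since $n_0$ is arbitrary, the theorem follows. $\blacksquare$

\section{Conclusions\label{con}}

High connectivity alone does not imply the Poisson Hypothesis, even for acyclic FIFO networks with Poisson inputs and constant service times. It does imply it for synchronous networks, where every server satisfies an entropy inequality.

Our results leave the following questions open.

\begin{itemize}
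\item Theorem \ref{TA} allows a small fraction of exceptional nodes, keeps $L$ fixed, and gives no explicit rate. Can these restrictions be removed?
\item In Theorem \ref{TB} the speeds double from one level to the next, some loads are close to one, and $\delta$ is very small. Does PH hold for asynchronous networks in which all service times are equal?
\item For which service time distributions does the $M(t)/GI/1$ queue satisfy (\ref{law})? These are the natural candidates for an analogue of Theorem \ref{TA}.
\end{itemize}

\begin{thebibliography}{PRSV}

\bibitem[Br]{Br}M. Bramson, Convergence to equilibria for fluid models of FIFO queueing networks, Queueing Systems 22 (1996), 5--45.

\bibitem[CT]{CT}M. Crandall, L. Tartar, Some relations between nonexpansive and order preserving mappings, Proc. Amer. Math. Soc. 78 (1980), 385--390.

\bibitem[Cr]{Cr}R. Cruz, A calculus for network delay, I and II, IEEE Trans. Inform. Theory 37 (1991), 114--141.

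\bibitem[Da]{Da}J. G. Dai, On positive Harris recurrence of multiclass queueing networks: a unified approach via fluid limit models, Ann. Appl. Probab. 5 (1995), 49--77.

\bibitem[DS]{DS}R. L. Dobrushin, Yu. M. Sukhov, Asymptotic investigation of star-shaped message switching networks with a large number of radial rays, Probl. Peredachi Inf. 12:1 (1976), 70--94.

\bibitem[Do]{Do}J. Dorronsoro, A characterization of potential spaces, Proc. Amer. Math. Soc. 95 (1985), 21--31.

\bibitem[HW]{HW}M. Harchol-Balter, D. Wolfe, In network of queues, M/M/1 can outperform M/D/1, Technical Report UCB/CSD-94-841, Berkeley, 1994.

\bibitem[Kb]{Kb}M. Ya. Kelbert, Poisson limit theorem for message switching networks with low transit traffics, Probl. Inf. Transm. 29:1 (1993), 80--84.

\bibitem[Ke]{Ke}F. P. Kelly, Reversibility and Stochastic Networks, Wiley, 1979.

\bibitem[K]{K}L. Kleinrock, Communication Nets: Stochastic Message Flow and Delay, McGraw-Hill, 1964.

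\bibitem[Lo]{Lo}R. M. Loynes, The stability of a queue with non-independent inter-arrival and service times, Proc. Cambridge Philos. Soc. 58 (1962), 497--520.

\bibitem[MP]{MP}T. Mountford, B. Prabhakar, On the weak convergence of departures from an infinite series of $\cdot/M/1$ queues, Ann. Appl. Probab. 5 (1995), 121--127.

\bibitem[PRSV]{PRSV}S. Pirogov, A. Rybko, S. Shlosman, A. Vladimirov, Propagation of chaos and Poisson Hypothesis, Probl. Inf. Transm. 54 (2018); arXiv:1610.08492.

\bibitem[RS1]{RS1}A. Rybko, S. Shlosman, Poisson Hypothesis for information networks (A study in non-linear Markov processes). I. Domain of validity, arXiv:math/0406110.

\bibitem[RS2]{RS2}A. Rybko, S. Shlosman, Poisson Hypothesis for information networks. II. Cases of violations and phase transitions, arXiv:math-ph/0410053.

\bibitem[RS3]{RS3}A. Rybko, S. Shlosman, Stationary states of the generalized Jackson networks, Markov Process. Related Fields 22 (2016), 759--774.

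\bibitem[RSV1]{RSV1}A. Rybko, S. Shlosman, A. Vladimirov, Spontaneous resonances and the coherent states of the queuing networks, arXiv:0708.3073.

\bibitem[RSV2]{RSV2}A. Rybko, S. Shlosman, A. Vladimirov, Absence of breakdown of the Poisson Hypothesis. I. Closed networks at low load, arXiv:0811.3577.

\bibitem[RSV3]{RSV3}A. Rybko, S. Shlosman, A. Vladimirov, Poisson Hypothesis for open networks at low load, Moscow Math. J. 17 (2017), 145--160.

\bibitem[St]{St}A. L. Stolyar, Asymptotic behavior of the stationary distribution for a closed queueing system, Probl. Inf. Transm. 25 (1989).

\end{thebibliography}

\end{document}
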